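\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Principalization without order reduction]{A short proof of principalization\\ on toroidal orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

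\begin{abstract}
Abramovich, Temkin and W{\l}odarczyk showed that an ideal on a toroidal orbifold in characteristic zero becomes invertible and monomial after a sequence of Kummer blowings up, functorial for logarithmically smooth morphisms. We give a short proof of their theorem. It reads a weighted invariant off the derivatives of the ideal, and improves it by at most $\dim X+1$ explicit Kummer blowings up. Marked ideals, coefficient ideals, homogenization and induction on the dimension are not needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{Guiding principles}

\subsubsection{Two kinds of centers}
Logarithmic principalization is known in two forms. The original one \cite{ATW} blows up \emph{Kummer centers}
$$(x_1,\dots,x_j,\ m_1^{1/d},\dots,m_l^{1/d}),$$
in which the monomials $m_i$ may have fractional exponents but the ordinary parameters $x_i$ may not. Its proof is a nested induction in the style of Hironaka. The later one \cite{Quek} allows weights on the $x_i$ as well. There a single invariant improves at each step, but the modifications belong to a larger class, so the original theorem is not recovered.

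\subsubsection{Measure with weights, blow up without them}
We show that the weighted invariant suffices for the original theorem. Given the weighted center, with parameters $x_1,\dots,x_r$, we blow up Kummer centers involving first all $r$ parameters, then the first $r-1$, and so on. We call this a \emph{round}. The invariant may get worse during a round, but at the end it is better than at the start. Principalization consists of repeating rounds.

\subsection{Statement of the main result}
All schemes and stacks are of finite type over a field $k$ of characteristic zero. As in \cite{ATW}, a \emph{toroidal orbifold} is a Deligne--Mumford stack $X$ with finite diagonalizable inertia, together with a simple toroidal embedding $U\subset X$ of a scheme $U$. Logarithmic structures and fiber products are fine and saturated. The following is the main theorem of \cite[\S1.2]{ATW}.

\begin{theorem}[Principalization]\label{Th:main}
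To each toroidal orbifold $X$ with a coherent ideal $\cI$ one can assign a sequence $X_\ell\to\dots\to X_0=X$ of Kummer blowings up of toroidal orbifolds, with the following properties.
\begin{enumerate}
\item {\bf Principalization:} All centers are supported over $V(\cI)$, and $\cI\cO_{X_\ell}$ is an invertible monomial ideal.
\item {\bf Functoriality:} Let $Y\to X$ be a logarithmically smooth morphism of toroidal orbifolds. The sequence assigned to $(Y,\cI\cO_Y)$, including its centers, is obtained from the saturated pullback of the sequence of $(X,\cI)$ by deleting the steps whose center is the unit ideal.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{Sec:algorithm}. We keep the convention of \cite{ATW} that the blowing up of the zero ideal is empty, so components on which $\cI$ vanishes are removed.

\subsection{Technical prerequisites}
We take three things for granted: Kato's local description of logarithmically smooth schemes and morphisms; the construction of Kummer blowings up in \cite{ATW-Kummer}, which is needed to state the theorem; and Seidenberg's theorem that derivations extend to normalizations. They are stated in Section \ref{Sec:basic}. No result on principalization, maximal contact or canonical centers is assumed.

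\subsection{Comparison with earlier work}

\subsubsection{Proofs by order reduction}
The proof in \cite{ATW} adapts \cite{Wlodarczyk}. It establishes order reduction for all marked ideals by induction on the dimension. This requires a calculus of marked ideals and integral closures, a theorem lifting admissible sequences from the coefficient ideal on a hypersurface of maximal contact, two cleaning steps, and homogenization with an \'etale gluing lemma. In \cite{ATW-relative} the last ingredient is replaced by equivalence of marked ideals, and the inductive scheme is retained. See \cite{Temkin} for a survey.

These constructions do not appear below. We do use elements of maximal contact, but we never restrict the ideal to their zero sets. Independence of choices, semicontinuity and the improvement of the invariant all follow from one statement about a local ring, Lemma \ref{Lem:comparison}.

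\subsubsection{Weighted methods}
Our weights are modeled on the reciprocals of the invariant of \cite{ATW-weighted,McQuillan}, which goes back to \cite{BM}. Our filtration is a version, without integral closure, of Quek's toroidal center \cite{Quek}. Rationally graded algebras, and the rescaling of derivations by powers of the exceptional equation, are used in this context by W{\l}odarczyk \cite{Wlodarczyk-torus}. The rule for choosing the next weight and parameter in Lemma \ref{Lem:existence} is a logarithmic form of the one in Brais \cite{Brais}, who avoids coefficient ideals for weighted blowings up of smooth varieties.

Derivations tangent to a hypersurface of maximal contact appear in \cite[Chapter 3]{Kollar}. The eigenvalue argument in Lemma \ref{Lem:structure} is the one used to recognize monomial ideals in \cite{Kollar-toroidal,ATW}, and Lemma \ref{Lem:lift}(2) is in \cite[\S4.2]{ATW}. We include proofs of both.

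\subsubsection{What is added}
The main points of this paper are the round of Section \ref{Sec:round} and the fact that it improves the invariant. A round is in general not a weighted blowing up, see Section \ref{Sec:cusp}, so this is not the corresponding statement of \cite{Quek}. We also shorten the construction of the weighted center, by generating it with the commuting operators $\Delta_i$ of Section \ref{Sec:operators}.

We do not claim that our sequence equals the one in \cite{ATW}, and we do not revisit the applications to desingularization given there.

\tableofcontents

\section{Outline of the principalization functor}\label{Sec:outline}
\addtocontents{toc}{\noindent We describe the algorithm, with examples, and reduce the theorem to three propositions.}

\subsection{The invariant}
A \emph{chart} of $X$ is a scheme, \'etale over $X$, whose logarithmic structure is defined in the Zariski topology. A \emph{point} $p$ of $X$ will mean a closed point of a chart; its local ring is $(\cO_p,\fm_p)$. A \emph{filtration} is a decreasing family of ideals $(F_t)_{t\in\QQ}$ with $F_0=(1)$ and $F_tF_{t'}\subseteq F_{t+t'}$. Sequences of numbers are ordered lexicographically.

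In Section \ref{Sec:contact} we attach to each point $p\in V(\cI)$ a sequence of rational \emph{weights}
$$w_p(\cI)=(w_1,\dots,w_r,0,0,\dots),\qquad 1\ge w_1\ge\dots\ge w_r>0,\quad 0\le r\le\dim X,$$
and a filtration $F_p(\cI)$ of $\cO_p$ containing $\cI_p$ in degree $1$. Smaller weights mean a worse singularity.

\begin{proposition}[See Section \ref{Sec:global}]\label{Prop:invariant}\hfill
\begin{enumerate}
\item There is no infinite strictly increasing sequence of weights $w_p(\cI)$ on orbifolds of bounded dimension.
\item If $Y\to X$ is logarithmically smooth and takes $q$ to $p\in V(\cI)$, then $w_q(\cI\cO_Y)=w_p(\cI)$ and $F_q(\cI\cO_Y)=F_p(\cI)\cO_q$.
\item If $\cI\ne(1)$, then $w_p(\cI)$ attains a minimum $w$, and it does so on a closed set $C\subseteq V(\cI)$. There is a filtration $\cF$ of $\cO_X$ by coherent ideals whose stalk at each $p\in C$ is $F_p(\cI)$, and with all $\cF_t=(1)$ outside $C$.
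\end{enumerate}
\end{proposition}

\subsection{A round of Kummer blowings up}\label{Sec:round}
Assume $\cI\neq(1)$ and let $w=(w_1,\dots,w_r,0,\dots)$, $C$ and $\cF$ be as in part (3). Put $w_0=1$. Let $d$ be the least common denominator of the $w_i$, and let $T=\{\frac1d,\frac2d,\dots,1\}$. The \emph{round} of $\cI$ is the sequence
$$X'=Z_0\to Z_1\to\dots\to Z_{r+1}=X,$$
where $Z_j\to Z_{j+1}$ blows up the center $\cK_j$ defined below. We keep track of the product of the exceptional ideals,
$$\cE_{r+1}=(1),\qquad \cE_j=\cE_{j+1}\cK_j\cO_{Z_j}.$$
It is invertible and monomial, so its rational powers make sense in the Kummer topology. The first center is trivial outside $C$, and at $p\in C$ it is
\begin{equation}\label{Eq:first}
\cK_r=\cF_{w_r}+\bigl(m^{w_r/t}\ :\ t\in T,\ \ m\in\cF_{t,p}\text{ a monomial}\bigr).
\end{equation}
The other centers are
\begin{equation}\label{Eq:next}
\cK_j=\cE_{j+1}^{-1}\Bigl(\cF_{w_j}\cO_{Z_{j+1}}+\cE_{j+1}^{\,w_j/w_{j+1}}\Bigr),\qquad j=r-1,\dots,0.
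\end{equation}

\begin{proposition}[See Section \ref{Sec:centers}]\label{Prop:centers}
Each $\cK_j$ is a Kummer center supported over $C$. If $f\colon Y\to X$ is logarithmically smooth and $f^{-1}(C)\ne\emptyset$, then the round of $\cI\cO_Y$, including its centers, is the pullback of the round of $\cI$.
\end{proposition}

Since $\cI\subseteq\cF_1=\cF_{w_0}$, we have $\cI\cO_{X'}\subseteq\cE_0$. Thus $\cI\cO_{X'}=\cE_0\cI'$ for a unique ideal $\cI'$.

\begin{proposition}[See Section \ref{Sec:improve}]\label{Prop:improve}
At every point $q\in V(\cI')$ we have $w_q(\cI')>w$.
\end{proposition}

\subsection{Example: a fractional monomial}
Let $\cI=(x^3,xu^3,u^6)$, with $x$ an ordinary parameter and $u$ a monomial. At the origin $w=(\frac13,0,\dots)$, and $\cF$ is generated by $x$, $u^3$, $u^6$ in degrees $\frac13$, $\frac23$, $1$. Formula \eqref{Eq:first} gives $\cK_1=(x,u^{3/2})$. This is the center obtained in \cite[\S6]{ATW} from a coefficient ideal.

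\subsection{Example: the cusp}\label{Sec:cusp}
Let $\cI=(x^2+y^3)$ on the plane with trivial logarithmic structure. Then $w=(\frac12,\frac13,0,\dots)$ and $\cK_2=(x,y)$. On the chart $x=yz$ of $Z_2$ the ideal is $y^2(z^2+y)$, and $y$ is now a monomial. The factor $z^2+y$ has weights $(\frac12,0,\dots)$, which is worse than $w$.

The round continues with $\cK_1=(z,y^{1/2})$ and ends with the invertible center $\cK_0=\cE_1$. Now $\cI'$ is generated by $1+z^2/y$ or $1+y/z^2$, and its weights are $(1,0,\dots)>w$. Two exceptional divisors were created, whereas a weighted blowing up creates one.

\subsection{The algorithm}\label{Sec:algorithm}
\begin{proof}[Proof of Theorem \ref{Th:main}]
If $\cI=(1)$, stop. Otherwise perform the round of $\cI$, omitting unit centers, replace $(X,\cI)$ by $(X',\cI')$, and repeat.

{\bf Principalization.} The dimension does not grow, and the minimal weights increase strictly by Proposition \ref{Prop:improve}. So the process stops, by Proposition \ref{Prop:invariant}(1). At that stage the pullback of $\cI$ is the product of the pullbacks of the ideals $\cE_0$ of all rounds, hence is invertible and monomial. The centers lie over $V(\cI)$, because $C$ and $V(\cI')$ do.

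{\bf Functoriality.} Let $f\colon Y\to X$ be logarithmically smooth. If $f^{-1}(C)=\emptyset$, the centers of the first round pull back to unit ideals and $\cI'$ pulls back to $\cI\cO_Y$. Otherwise, by Proposition \ref{Prop:centers}, the first round pulls back to the first round of $\cI\cO_Y$, and $\cI'$ pulls back to $(\cI\cO_Y)'$. In both cases $Y\times_XX'\to X'$ is logarithmically smooth, and we conclude by induction on the number of rounds.
\end{proof}

\section{Basic notions}\label{Sec:basic}
\addtocontents{toc}{\noindent We state the foundational facts and lift derivations to a Kummer blowing up.}

\subsection{Parameters and derivations}
The facts in this subsection are standard, see \cite[\S\S1, 3]{Kato-log} and \cite[\S\S3, 4, 11]{Kato-toric}.

\subsubsection{Coordinates}\label{Sec:coordinates}
A toroidal orbifold is normal. A \emph{monomial} is a local function invertible on $U$. A $k$-derivation $\partial$ is \emph{logarithmic} if $\partial m\in(m)$ for all monomials $m$. These derivations form a locally free sheaf $\cD_X$.

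Elements $x_1,\dots,x_j\in\fm_p$ are \emph{ordinary parameters} if they are linearly independent in the cotangent space $L_p$ of the logarithmic stratum through $p$. This space is the quotient of $\fm_p$ by $\fm_p^2$ and the noninvertible monomials. Extend them to a basis $x_1,\dots,x_n$ of $L_p$, and lift the sharp monoid $M$ at $p$ to a monoid of monomials. Then
$$\widehat\cO_p=k(p)[[x_1,\dots,x_n,M]].$$
In particular, a monomial lying in $(x_1,\dots,x_j,m_1,\dots,m_l)$, where the $m_i$ are monomials, is a multiple of some $m_i$.

Near $p$ the sheaf $\cD_X$ has a basis consisting of the $\partial_i=\partial/\partial x_i$, which kill $M$, and the derivations $\theta_\lambda\colon x^\gamma m\mapsto\lambda(m)x^\gamma m$, for $\lambda$ in a basis of $\Hom(M^{\rm gp},\ZZ)$. This gives the \emph{Jacobian criterion}: $y_1,\dots,y_j\in\fm_p$ are ordinary parameters if and only if $\det(\delta_iy_l)$ is a unit for some $\delta_1,\dots,\delta_j\in\cD_{X,p}$.

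\subsubsection{Logarithmically smooth morphisms}\label{Sec:smooth}
If $f\colon Y\to X$ is logarithmically smooth, the restriction map $\cD_Y\to f^*\cD_X$ is surjective. It is bijective if $f$ is logarithmically \'etale.

\subsection{Kummer blowings up}\label{Sec:Kummer}
The \emph{Kummer topology} is generated by \'etale covers and by extracting roots of monomials. Its morphisms are logarithmically \'etale, and its structure presheaf is a sheaf. A \emph{Kummer monomial} $m^t$, with $m$ a monomial and $t\in\QQ_{\ge0}$, is defined up to a unit locally in this topology. By normality, if one Kummer monomial divides another, the same holds for their $t$-th powers.

A \emph{Kummer center} is a finitely generated ideal $\cK$ in the Kummer topology which, \'etale-locally at each point of its vanishing locus, is generated by ordinary parameters and Kummer monomials. Its \emph{Kummer blowing up} $X'\to X$ is constructed in \cite[\S\S5.3--5.5]{ATW-Kummer}, and has the following properties.
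\begin{enumerate}
\item[(K1)] $X'$ is a toroidal orbifold, $\cK\cO_{X'}$ is an ordinary invertible monomial ideal, and $X'\to X$ is an isomorphism outside $V(\cK)$. The boundary of $X'$ is the union of $V(\cK\cO_{X'})$ and the preimage of the boundary of $X$.
\item[(K2)] If $Y\to X$ is logarithmically smooth, then $Y\times_XX'$ is the Kummer blowing up of $\cK\cO_Y$.
\item[(K3)] If $X$ is a scheme and $\cK$ is generated by ordinary parameters and ordinary monomials, then $X'$ is the normalized blowing up of $\cK$.
\end{enumerate}

\subsection{Lifting derivations}
A derivation on $X$ acts on the rational functions of anything generically \'etale over $X$. So we may ask whether it is regular and logarithmic on $X'$. We use Seidenberg's theorem \cite{Seidenberg}: a derivation of a noetherian domain containing $\QQ$ preserves the integral closure of that domain.

\begin{lemma}\label{Lem:lift}
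Let $X'\to X$ be the Kummer blowing up of $\cK$, and let $\partial$ be a local section of $\cD_X$.
\begin{enumerate}
\item If $\partial\cK\subseteq\cK$, then $\partial$ is a section of $\cD_{X'}$.
\item In any case, $(\cK\cO_{X'})\,\partial\subseteq\cD_{X'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (K2) and \S\ref{Sec:smooth} both claims are Kummer-local. So we may assume that (K3) applies, and that $X$ is affine and integral, with boundary $V(m)$ for a monomial $m$.

(1) For $g,h\in\cK$ with $g\ne0$ we have $\partial(h/g)=\partial h/g-(h/g)(\partial g/g)$. Hence $\partial$ preserves $\cO_X[\cK/g]$, and therefore its normalization. On this open subset of $X'$ the boundary is $V(mg)$, and $\partial(mg)/(mg)$ is regular. At the generic point of a boundary component, $mg$ is a unit times a positive power of a uniformizer $z$, so $\partial z/z$ is regular there. Thus for each monomial $m'$ on $X'$ the function $\partial m'/m'$ is regular in codimension one, hence regular.

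(2) Apply (1) to $g\partial$, for $g\in\cK$.
\end{proof}

We record a form of the Leibniz rule. Let $s$ be a monomial and $c,t\in\QQ$, and suppose that $\partial'=s^c\partial$ is a logarithmic derivation. Since $\partial's/s$ is regular,
\begin{equation}\label{Eq:Leibniz}
\partial'(s^{-t}g)\ \in\ s^{c-t}\,\partial g+\cO\cdot s^{-t}g .
\end{equation}

\section{Contact sequences and the invariant}\label{Sec:contact}
\addtocontents{toc}{\noindent We construct the weights and the filtration, and prove the comparison lemma.}

Fix a point $p\in V(\cI)$. Write $\cO$, $\fm$, $\cD$ and $I\subseteq\fm$ for the stalks at $p$.

\subsection{Derivatives along a flag}\label{Sec:operators}
Let $x_1,\dots,x_j$ be ordinary parameters. For $1\le i\le j+1$ and an ideal $J$ put
$$D_i=\{\partial\in\cD\ :\ \partial x_l\in(x_l)\text{ for all }l<i\},\qquad \Delta_iJ=J+(\partial g\ :\ \partial\in D_i,\ g\in J).$$
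Then $\cD=D_1\supseteq\dots\supseteq D_{j+1}$ are Lie algebras. In coordinates, $D_i$ has the basis $x_l\partial_l$ ($l<i$), $\partial_l$ ($l\ge i$), $\theta_\lambda$.

The operators $\Delta_i$ commute. Indeed, $\Delta_i\Delta_lJ$ is generated by the elements $g$, $\partial g$, $\partial'g$, $\partial\partial'g$ with $g\in J$, $\partial\in D_i$, $\partial'\in D_l$, and $[\partial,\partial']\in D_{\min(i,l)}$. For $\beta\in\NN^i$ we write $\Delta^\beta=\Delta_1^{\beta_1}\cdots\Delta_i^{\beta_i}$ and $w\beta=w_1\beta_1+\dots+w_i\beta_i$.

\begin{definition}
A \emph{contact sequence} for $I$, of length $j\ge0$, consists of ordinary parameters $x_1,\dots,x_j$ and rational numbers $w_1\ge\dots\ge w_j>0$ such that for each $i\le j$
\begin{equation}\label{Eq:contact}
x_i\in\Delta^\beta I\quad\text{for some }\beta\in\NN^i\text{ with }w\beta=1-w_i.
\end{equation}
It is \emph{complete} if, putting $w_i=0$ for $i>j$, we have $\Delta^\beta I\subseteq\fm$ for all $\beta\in\NN^{j+1}$ with $w\beta<1$.
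\end{definition}

Note that \eqref{Eq:contact} forces $w_i\le1$.

\begin{lemma}\label{Lem:existence}
A complete contact sequence exists.
\end{lemma}
\begin{proof}
Consider contact sequences of length $j$ satisfying
\begin{equation}\tag{$*_j$}
\Delta^\beta I\subseteq\fm\quad\text{for all }\beta\in\NN^j\text{ with }w\beta<1.
\end{equation}
The empty sequence is one, and lengths are at most $\dim X$. So it suffices to extend such a sequence when it is not complete.

In that case there are pairs $(\alpha,b)\in\NN^j\times\NN$ with $w\alpha<1$ and $\Delta^{(\alpha,b)}I=\cO$. All have $b\ge1$ by $(*_j)$, and only finitely many $\alpha$ occur. Choose a pair maximizing
$$w_{j+1}:=(1-w\alpha)/b.$$
Maximality gives $(*_{j+1})$. If $j\ge1$, then $D_{j+1}\subseteq D_j$ gives $\Delta_j^b\Delta^\alpha I=\cO$. So $w\alpha+bw_j\ge1$ by $(*_j)$, that is, $w_j\ge w_{j+1}$.

Put $\beta=(\alpha,b-1)$, so that $w\beta=1-w_{j+1}$. Then $\Delta^\beta I\subseteq\fm$ by $(*_{j+1})$, while $\Delta_{j+1}\Delta^\beta I=\cO$. Hence $\partial x_{j+1}$ is a unit for some $x_{j+1}\in\Delta^\beta I$ and $\partial\in D_{j+1}$. As $\partial x_l\in\fm$ for $l\le j$, the Jacobian criterion shows that $x_1,\dots,x_{j+1}$ are ordinary parameters.
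\end{proof}

\subsection{The filtration of a complete sequence}
Given elements $g_a$ placed in degrees $t_a>0$, they \emph{generate} the filtration whose ideal $F_t$ is generated by the products of total degree at least $t$. If $c\ge0$ and $\partial g_a\in F_{t_a-c}$ for all $a$, then $\partial F_t\subseteq F_{t-c}$ for all $t$, by the Leibniz rule.

For a complete contact sequence of length $r$, let $F$ be the filtration generated by
$$\Delta^\beta I\ \text{ in degree }\ 1-w\beta,\qquad\beta\in\NN^{r+1},\quad w\beta<1.$$
By construction $I\subseteq F_1$, $x_i\in F_{w_i}$, and $F_t\subseteq\fm$ for $t>0$. Checking on generators, we also have
\begin{equation}\label{Eq:stable}
D_iF_t\subseteq F_{t-w_i}\qquad(1\le i\le r+1).
\end{equation}

\begin{lemma}\label{Lem:structure}
The ideal $F_t$ is generated by the products $x^\alpha m$, where $\alpha\in\NN^r$ and $m$ is a monomial in $F_{t-w\alpha}$. Thus $F$ is generated by $x_1,\dots,x_r$ in degrees $w_1,\dots,w_r$ and by noninvertible monomials.
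\end{lemma}
\begin{proof}
These products lie in $F_t$. Conversely, extend the $x_i$ to coordinates as in \S\ref{Sec:coordinates}. The operators $x_i\partial_i$ ($i\le n$) and $\theta_\lambda$ belong to $D_{r+1}$, so they preserve $F_t$. On the finite-dimensional space $\cO/\fm^N$ they are diagonal in the basis of terms $x^\gamma m$, and distinct terms have distinct systems of eigenvalues. Hence each term $x^\gamma m$ occurring in an element $g\in F_t$ lies in $\bigcap_N(F_t+\fm^N)=F_t$.

Since $\partial_i\in D_{\min(i,r+1)}$, applying $\partial_1^{\gamma_1}\cdots\partial_n^{\gamma_n}$ to this term gives $m\in F_{t-w\alpha}$ by \eqref{Eq:stable}, where $\alpha=(\gamma_1,\dots,\gamma_r)$. Finally, $g$ lies in the ideal generated by its terms, because ideals of $\cO$ are $\fm$-adically closed.
\end{proof}

\subsection{Comparing two sequences}

\begin{lemma}[Comparison]\label{Lem:comparison}
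Let $v$ and $G$ be the weights and the filtration of a complete contact sequence for $I$. Let $(x_1,\dots,x_j;w_1,\dots,w_j)$ be any contact sequence for $I$, with operators $\Delta_i$, and let $w_{j+1}\ge0$ be rational. Assume that
$$(v_1,\dots,v_{j+1})\le(w_1,\dots,w_{j+1}).$$
Then $v_i=w_i$ for $i\le j$, and $\Delta^\beta I\subseteq G_{1-w\beta}$ for all $\beta\in\NN^{j+1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:structure}, $G$ is generated by noninvertible monomials and by ordinary parameters $z_h$ in degrees $v_h$. We arrange, by induction on $l\le j$, that $z_i=x_i$ and $v_i=w_i$ for $i\le l$.

Suppose this holds for $l$; then $v_{l+1}\le w_{l+1}$. Let $i\le l+1$ and $\partial\in D_i$. Then $\partial$ takes each monomial, and each $z_h$ with $h<i$, to a multiple of itself. The other generators $z_h$ have degree $v_h\le v_i\le w_i$, so $\partial z_h\in\cO=G_{v_h-w_i}$. Therefore $D_iG_t\subseteq G_{t-w_i}$. As $I\subseteq G_1$, we obtain
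$$\Delta^\beta I\subseteq G_{1-w\beta}\quad\text{for all }\beta\in\NN^{l+1}.$$
If $l=j$ we are done.

If $l<j$, this and \eqref{Eq:contact} give $x_{l+1}\in G_{w_{l+1}}$. So in $L_p$ the element $x_{l+1}$ is a linear combination of those $z_h$ with $v_h\ge w_{l+1}$. It is independent of $x_1,\dots,x_l$, so some $z_h$ with $h>l$ occurs. From $w_{l+1}\le v_h\le v_{l+1}\le w_{l+1}$ we get $v_h=v_{l+1}=w_{l+1}$, and we may renumber so that $h=l+1$. Write $x_{l+1}=cz_{l+1}+g$, where $g$ lies in degree $w_{l+1}$ of the filtration generated by the remaining generators. Looking at $L_p$ we see that $c$ is a unit. Hence replacing $z_{l+1}$ by $x_{l+1}$ gives ordinary parameters which, with the same monomials, generate $G$.
\end{proof}

\begin{corollary}
All complete contact sequences for $I$ have the same weights and the same filtration. We denote these by $w_p(\cI)$ and $F_p(\cI)$.
\end{corollary}
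\begin{proof}
Let $(w,F)$ and $(v,G)$ come from two of them, with $v\le w$, and let $r$ be the length of the first. The lemma, with $j=r$ and $w_{r+1}=0$, gives $F\subseteq G$ and $v_i=w_i$ for $i\le r$. Then $v_{r+1}\le0$, so $v=w$, and $G\subseteq F$ by symmetry.
\end{proof}

\begin{corollary}\label{Cor:test}
Let $(x_1,\dots,x_j;w_1,\dots,w_j)$ be a contact sequence for $I$, and let $w_{j+1}\ge0$ be rational. If $\Delta^\beta I=\cO$ for some $\beta\in\NN^{j+1}$ with $w\beta<1$, then $v=w_p(\cI)$ satisfies $(v_1,\dots,v_{j+1})>(w_1,\dots,w_{j+1})$.
\end{corollary}
\begin{proof}
Otherwise the lemma gives $\cO\subseteq G_{1-w\beta}\subseteq\fm$.
\end{proof}

\subsection{Functoriality and semicontinuity}\label{Sec:global}
\begin{proof}[Proof of Proposition \ref{Prop:invariant}]
(1) By \eqref{Eq:contact}, a nonzero $w_i$ has the form
$$w_i=(1-w_1\beta_1-\dots-w_{i-1}\beta_{i-1})/(\beta_i+1).$$
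For fixed $w_1,\dots,w_{i-1}$, only finitely many such numbers exceed a given $\varepsilon>0$. So along an increasing sequence the first entry is eventually constant, then the second, and so on. The number of nonzero entries is bounded by the dimension.

(2) Take a complete contact sequence at $p$. By \S\ref{Sec:smooth}, logarithmic derivations of $\cO_p$ extend to $\cO_q$. Hence the $x_i$ are ordinary parameters at $q$, and $(\Delta_iJ)\cO_q\subseteq\Delta_i(J\cO_q)$ for every ideal $J\subseteq\cO_p$. Conversely, let $\delta$ belong to the module $D_i$ formed at $q$, and expand its restriction to $\cO_p$ in the basis $\partial_l,\theta_\lambda$. The coefficient of $\partial_l$ is $\delta x_l$, a multiple of $x_l$ when $l<i$. So this restriction is an $\cO_q$-linear combination of elements of the module $D_i$ formed at $p$, and $(\Delta_iJ)\cO_q=\Delta_i(J\cO_q)$. Thus our sequence is a complete contact sequence at $q$, with filtration $F_p(\cI)\cO_q$.

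(3) Take a complete contact sequence $(x_1,\dots,x_r;w_1,\dots,w_r)$ at any $p\in V(\cI)$. Choose a neighborhood $V$ of $p$ on which the $x_i$ and the basis $\partial_i,\theta_\lambda$ are defined. The $\Delta^\beta\cI$ are then coherent ideals on $V$, and after shrinking $V$ the relations \eqref{Eq:contact} hold on it. These ideals generate a filtration $\cF_V$ by coherent ideals. Let $C_V$ be the common zero set of the $\Delta^\beta\cI$ with $\beta\in\NN^{r+1}$, $w\beta<1$.

At $q\in C_V$ our sequence is a complete contact sequence. So $w_q(\cI)=w_p(\cI)$, and $F_q(\cI)$ is the stalk of $\cF_V$.

At a point $q\notin C_V$ of $V\cap V(\cI)$, let $j\le r$ be maximal such that $x_1,\dots,x_j$ vanish at $q$. They form a contact sequence there. Some $\Delta^\beta\cI$ with $\beta\in\NN^{j+1}$ and $w\beta<1$ is trivial at $q$: if $j<r$ take the one containing $x_{j+1}$, and if $j=r$ use $q\notin C_V$. By Corollary \ref{Cor:test}, $w_q(\cI)>w_p(\cI)$.

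Finitely many such $V$ cover $V(\cI)$, so the minimum is attained. Its locus $C$ meets each $V$ in $C_V$ or in the empty set, so it is closed. The filtrations $\cF_V$ for $p\in C$ and the trivial filtration outside $C$ have the prescribed stalks. By (2) they agree on \'etale overlaps, so they descend to $X$.
\end{proof}

\section{The effect of a round}
\addtocontents{toc}{\noindent We show that the centers are Kummer centers and that the weights increase.}

We return to the notation of Section \ref{Sec:round}. Outside $C$ all the ideals $\cF_t$, $\cK_j$, $\cE_j$ are trivial. So we fix $p\in C$ and a complete contact sequence $x_1,\dots,x_r$ at $p$, and work at points over $p$. We use $I$, $F$, $\cD$, $D_i$ and $\partial_i$ as in Section \ref{Sec:contact}, and omit pullbacks of ideals from the notation. Put $\cS_j=\cE_j^{1/w_j}$ for $0\le j\le r$.

\subsection{The centers}\label{Sec:centers}

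\begin{lemma}\label{Lem:first}
Formula \eqref{Eq:first} defines a Kummer center. At $p$ it is generated by $x_1,\dots,x_r$ and finitely many of the $m^{w_r/t}$. Its formation from $\cF$ commutes with logarithmically smooth base change.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:structure}, for $t\in T$ there are finite sets $N_t$ of monomials with
$$N_t\subseteq\cF_t\subseteq(x_1,\dots,x_r)+(N_t)$$
on a neighborhood $V$ of $p$, which we take as in Section \ref{Sec:global}. On $V$ consider the Kummer center
$$\cK=(x_1,\dots,x_r)+(m^{w_r/t}\ :\ t\in T,\ m\in N_t).$$
It contains $\cF_{w_r}$, so it is trivial outside $C$. Let $Y\to V$ be logarithmically smooth, for instance the identity, and let $q\in Y$ lie over $C$. The $x_i$ lie in $\cF_{w_r}$ and are ordinary parameters at $q$. By \S\ref{Sec:coordinates}, each monomial in $\cF_t\cO_q$ is a multiple of an element of $N_t$. So formula \eqref{Eq:first}, applied to $\cF\cO_q$, gives exactly $\cK\cO_q$. This shows that the local centers $\cK$ glue, and that they commute with base change.
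\end{proof}

\begin{lemma}\label{Lem:next}
For $j=r,\dots,0$ the ideal $\cK_j$ is a Kummer center, and the following hold over $p$.
\begin{enumerate}
\item If $j<r$ and $e$ is a monomial generating $\cE_{j+1}$, then
$$\cK_j=\bigl(x_1/e,\dots,x_j/e,\ e^{w_j/w_{j+1}-1}\bigr).$$
Hence $\cE_j=(x_1,\dots,x_j)+\cS_{j+1}^{w_j}$ on $Z_j$.
\item $\cE_j\cD\subseteq\cD_{Z_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on $j$. Part (2) is trivial for the index $r+1$. Once $\cK_j$ is known to be a Kummer center, it passes from $j+1$ to $j$ by Lemma \ref{Lem:lift}(2). So Lemma \ref{Lem:first} settles the case $j=r$.

Let $j<r$, and work on $Z_{j+1}$. By (1) for the larger indices, $\cS_r\subseteq\dots\subseteq\cS_{j+1}$. Hence $x_i\in\cE_i\subseteq\cS_{j+1}^{w_i}$ for $j<i\le r$. By \eqref{Eq:first}, each monomial in $F_t$ with $t\in T$ lies in $\cS_r^t\subseteq\cS_{j+1}^t$. Lemma \ref{Lem:structure} now gives
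$$(x_1,\dots,x_j)\ \subseteq\ \cF_{w_j}\ \subseteq\ (x_1,\dots,x_j)+\cS_{j+1}^{w_j},$$
and (1) follows from \eqref{Eq:next}.

The generators in (1) are regular, since $x_1,\dots,x_j\in\cE_{j+1}$ and $w_j\ge w_{j+1}$. The derivations $e\partial_i$ are logarithmic on $Z_{j+1}$ by (2). At a point of $V(\cK_j)$, formula \eqref{Eq:Leibniz} shows that $\bigl(e\partial_i(x_l/e)\bigr)_{i,l\le j}$ reduces to the identity matrix. So the $x_l/e$ are ordinary parameters there, and $\cK_j$ is a Kummer center.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:centers}]
The first assertion has just been proved. If $f^{-1}(C)\ne\emptyset$, then by Proposition \ref{Prop:invariant}(2) the ideal $\cI\cO_Y$ has minimal weights $w$ and filtration $\cF\cO_Y$. The first center pulls back to the first center by Lemma \ref{Lem:first}. The rest follows step by step from (K2) and \eqref{Eq:next}.
\end{proof}

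\subsection{Derivations at the end of a round}
A derivation in $D_i$ acquires no further poles after $Z_i$:

\begin{lemma}\label{Lem:poles}
Over $p$ we have $\cE_iD_i\subseteq\cD_{X'}$ for $1\le i\le r+1$.
\end{lemma}
\begin{proof}
Let $\delta=e\partial$, where $e$ generates $\cE_i$ and $\partial\in D_i$. By Lemma \ref{Lem:next}(2), $\delta$ is logarithmic on $Z_i$. Suppose it is logarithmic on $Z_{j+1}$, with $j<i$. Then $\delta g/g$ is regular when $g$ is a Kummer monomial or one of $x_1,\dots,x_j$. The same therefore holds for each generator $g$ of $\cK_j$ listed in Lemma \ref{Lem:first} or \ref{Lem:next}(1). By Lemma \ref{Lem:lift}(1), $\delta$ is logarithmic on $Z_j$.
\end{proof}

\subsection{The weights increase}\label{Sec:improve}
\begin{proof}[Proof of Proposition \ref{Prop:improve}]
Outside $C$ nothing has changed, and the weights there exceed $w$. So let $q\in V(\cI')$ lie over $p\in C$, and let $s$ be a monomial generating $\cE_0$ at $q$. By Proposition \ref{Prop:invariant}(2) we may pass to a Kummer neighborhood of $q$. Thus we assume that $s^{1/d}$, and the finitely many other roots used below, lie in $\cO_q$. Then $\cI'_q=s^{-1}I\cO_q$, and since $x_i\in\cS_i^{w_i}\subseteq\cS_0^{w_i}$, the functions
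$$x_i'=s^{-w_i}x_i\qquad(1\le i\le r)$$
are regular. Let $j\le r$ be maximal such that $x'_1,\dots,x'_j\in\fm_q$. We will apply Corollary \ref{Cor:test} to these functions.

\smallskip
{\sc Step 1:} \emph{$\cE_i=(s^{w_i})$ at $q$ for $0\le i\le j+1$.}
This is clear for $i=0$ and for $i=r+1$. Suppose it holds for some $i\le j$ with $i<r$. By Lemma \ref{Lem:next}(1),
$$(s^{w_i})=(x_1,\dots,x_i)+\cS_{i+1}^{w_i}.$$
For $l\le i$ we have $x_l=s^{w_l}x'_l\in\fm_qs^{w_i}$. By Nakayama's lemma $\cS_{i+1}=(s)$, which is the claim for $i+1$.

\smallskip
{\sc Step 2:} \emph{$(x'_1,\dots,x'_j;w_1,\dots,w_j)$ is a contact sequence for $\cI'_q$.}
Let $1\le i\le j+1$ and $\partial\in D_i$. By Step 1 and Lemma \ref{Lem:poles}, $\partial'=s^{w_i}\partial$ is logarithmic at $q$. By \eqref{Eq:Leibniz},
$$\partial'x'_l\in s^{w_i-w_l}\partial x_l+(x'_l).$$
Taking $\partial=\partial_i$ and $i,l\le j$, we get the identity matrix modulo $\fm_q$. So $x'_1,\dots,x'_j$ are ordinary parameters; let $D'_i$ and $\Delta'_i$ be formed from them. The same formula for $l<i$ shows that $\partial'\in D'_i$ for every $\partial\in D_i$. We claim that
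\begin{equation}\label{Eq:transform}
s^{w\beta-1}\Delta^\beta I\ \subseteq\ \Delta'^{\beta}\cI'_q\qquad\text{for all }\beta\in\NN^{j+1}.
\end{equation}
This holds for $\beta=0$. Suppose it holds for $\beta$, put $t=1-w\beta$, and let $g\in\Delta^\beta I$ and $\partial\in D_i$. Then $s^{-t}g\in\Delta'^\beta\cI'_q$. So $\Delta'_i\Delta'^\beta\cI'_q$ contains $s^{w_i-t}g$, and by \eqref{Eq:Leibniz} it contains $s^{w_i-t}\partial g$. This proves \eqref{Eq:transform} by induction. In particular, the relations \eqref{Eq:contact} for $x_i$ give the same relations for $x'_i$, whenever $i\le\min(j+1,r)$.

\smallskip
{\sc Step 3:} \emph{$\Delta'^\beta\cI'_q=\cO_q$ for some $\beta\in\NN^{j+1}$ with $w\beta<1$.}
If $j<r$, we have just seen that such an ideal contains the unit $x'_{j+1}$.

Let $j=r$. By Step 1 and Lemma \ref{Lem:first}, the ideal $(s^{w_r})=\cK_r\cO_q$ is generated by the $x_i$, which lie in $\fm_qs^{w_r}$, and by elements $m^{w_r/t}$ with $t\in T$ and $m\in F_t$. So $s^{-t}m$ is a unit for one of these $m$. Suppose the claim fails. Then \eqref{Eq:transform} gives $s^{w\beta-1}\Delta^\beta I\subseteq\fm_q$ for all the ideals $\Delta^\beta I$ generating $F$. Taking products, $s^{-t}F_t\subseteq\fm_q$, a contradiction.

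\smallskip
By Steps 2 and 3, Corollary \ref{Cor:test} applies at $q$ and gives $w_q(\cI')>w$.
\end{proof}

This completes the proof of Theorem \ref{Th:main}.

\end{document}
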